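\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,framed,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ffn}{\operatorname{ffn}}
\newcommand{\hn}{\operatorname{hn}}
\newcommand{\D}{\mathcal{D}}
\title{Short Strategies for Firefighting on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the firefighting game, a team tries to extinguish a fire that keeps spreading along the edges of a graph $G$ with $n$ nodes. Computing the least sufficient team size $\ffn(G)$ is \texttt{PSPACE-complete}, and shortest strategies for a team of this size can be superpolynomially long. We show that a constant factor more firefighters always removes this obstacle: $\frac52\ffn(G)$ firefighters win within $n^2$ rounds, and $\mathcal O(r\cdot\ffn(G))$ firefighters win within $n^{1+1/r}$ rounds. In particular, approximating $\ffn(G)$ within a factor of $\frac52$ is in \texttt{NP}. Conversely, $(2-\varepsilon)\ffn(G)$ firefighters can need $n^{\Omega(\log n/\log\log n)}$ rounds, and no constant factor guarantees a linear number of rounds. We also prove polynomial upper bounds and superpolynomial lower bounds for the Hunter and Rabbit game.
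\end{abstract}

\section{Introduction}

Suppose that all $n$ nodes of a graph $G$ are burning. In each round, a team of $m$ firefighters extinguishes up to $m$ nodes of its choice. Then every node that still burns ignites all of its neighbours, whether or not they were extinguished before. The \emph{firefighter number} $\ffn(G)$ is the least $m$ for which the fire can be put out. Equivalently, $m$ cops in helicopters search for an invisible robber of speed one. Bernshteyn and Lee~\cite{BL} studied this parameter under the name \emph{inspection number}.

In classical graph searching, where the fugitive is arbitrarily fast, no cleared place ever has to be cleared again. This theorem of LaPaugh~\cite{LaP}, later reproved by Bienstock and Seymour~\cite{BS}, yields short optimal strategies and membership in \texttt{NP}. Firefighting behaves differently. A strategy without reignition needs more firefighters than the pathwidth, yet there are trees of arbitrarily large pathwidth with firefighter number at most three~\cite{BL}. Althoetmar, Schade and Sch\"urenberg~\cite{ASS} proved that deciding $\ffn(G)\le m$ is \texttt{NP-hard}. They also constructed graphs on which $\ffn(G)$ firefighters need superpolynomially many rounds, and asked whether the problem is in \texttt{NP}. Ben-Ameur and Maddaloni~\cite{BM} recently showed that it is \texttt{PSPACE-complete}.

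These results concern teams of exactly optimal size. For example, the graphs with long strategies in~\cite{ASS} have pathwidth at most $\ffn(G)$, so one more firefighter clears them in linear time. We ask how large a team must be in order to win quickly on \emph{every} graph. To our knowledge, the only general bound for teams of size $\mathcal O(\ffn(G))$ has been the trivial $2^n$. Our main result is that a constant factor suffices.

\begin{theorem}[Short Strategies]\label{thm:short}
If $\ffn(G)\le k$, then $\lfloor 5k/2\rfloor$ firefighters can extinguish $G$ within $n^2$ rounds. More generally, for every integer $r\ge1$, a team of $\lfloor(2r+\frac12)k\rfloor$ firefighters can do so within $n^{1+1/r}$ rounds.
\end{theorem}

\noindent This gives a positive answer to the approximate form of the question from~\cite{ASS}. Consider the following promise problem.

\begin{framed}
\noindent\textbf{($\alpha$-\textsc{FireFighting}): approximate firefighting}\\
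\hspace*{0.5cm}\textbf{Input:} A graph $G$ and $m\in\mathbb N_{>0}$ such that $\ffn(G)\le m$ or $\ffn(G)>\alpha m$.\\
\hspace*{0.5cm}\textbf{Output:} Is $\ffn(G)\le m$?
\end{framed}

\begin{corollary}[Approximation is in \texttt{NP}]\label{cor:np}
The problem $\frac52$-\textsc{FireFighting} is in \texttt{NP}. A winning strategy with at most $\frac52\ffn(G)$ firefighters can be computed in polynomial time with an \texttt{NP} oracle.
\end{corollary}

\noindent Thus the \texttt{PSPACE-hardness} of~\cite{BM} does not extend to approximation within $\frac52$, unless $\texttt{NP}=\texttt{PSPACE}$. One might expect that any factor greater than $1$ gives short strategies. This is false.

\begin{theorem}[Factors Below Two]\label{thm:long}
For every $\alpha\in[1,2)$, there are infinitely many chordal graphs $G$ on which $\lfloor\alpha\ffn(G)\rfloor$ firefighters need $n^{\Omega(\log n/\log\log n)}$ rounds. Moreover, for every fixed $h\ge1$, there are infinitely many chordal graphs on which $2\ffn(G)-2h-2$ firefighters can win, but need $\Omega(n^h)$ rounds.
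\end{theorem}

\noindent So the threshold factor for polynomial length lies between $2$ and $\frac52$. We do not determine its exact value. The exponent in Theorem~\ref{thm:short} tends to $1$ as the team grows, and we show that it cannot reach $1$.

\begin{theorem}[No Linear Bound]\label{thm:superlinear}
Let $\alpha\ge1$ and $r=\lfloor\alpha\rfloor$. There are infinitely many graphs $G$ on which $\lfloor\alpha\ffn(G)\rfloor$ firefighters need $\Omega\big(n^{1+2/(r(r+1))}\big)$ rounds.
\end{theorem}

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c||c|c}
Factor & Lower bound & Upper bound\\\hline\hline
$1\le\alpha<2$ & $n^{\Omega(\log n/\log\log n)}$ & $2^n$ (trivial)\\\hline
$2\le\alpha<5/2$ & $\Omega(n^{4/3})$ & $2^n$ (trivial)\\\hline
$\alpha=5/2$ & $\Omega(n^{4/3})$ & $n^2$\\\hline
large $\alpha$ & $n^{1+\Omega(1/\alpha^2)}$ & $n^{1+\mathcal O(1/\alpha)}$
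\end{tabular}
\caption{Worst-case length of a shortest winning strategy with $\lfloor\alpha\ffn(G)\rfloor$ firefighters.}
\end{table}

In the Hunter and Rabbit game~\cite{AFGP,BW,Has}, the robber is not allowed to stand still, and the least sufficient team size is the hunter number $\hn(G)$. Here, too, recontamination can save arbitrarily many hunters~\cite{DFGN}. Computing $\hn(G)$ is \texttt{NP-hard}~\cite{BGM} and in fact \texttt{PSPACE-complete}~\cite{BM}. Capture in polynomial time was obtained in~\cite{SS} for a different relaxation, in which the pursuer chooses the travel times of the edges. We leave the graph unchanged and prove the following.

\begin{theorem}[Hunter and Rabbit]\label{thm:hunt}
For every graph $G$ and every integer $r\ge1$, a team of $(8r+1)\hn(G)$ hunters can catch the rabbit within $12n^{1+1/r}$ rounds. In particular, approximating $\hn(G)$ within a factor of $9$ is in \texttt{NP}. For every $\alpha\in[1,2)$, there are infinitely many bipartite graphs on which $\lfloor\alpha\hn(G)\rfloor$ hunters need $n^{\Omega(\log n/\log\log n)}$ rounds.
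\end{theorem}

Our proofs build on several earlier ideas. The counting inequality~\eqref{eq:count} underlies the lower bounds on $\ffn$ in~\cite{BL,ASS}. The uncrossing in Lemma~\ref{lem:uncross} is the crusade argument of Bienstock and Seymour~\cite{BS}, which we apply to blocks of rounds instead of single moves. Playing a strategy backwards and passing to the bipartite double cover both appear in~\cite{BGM}. Forcing a subgraph to be extinguished repeatedly is the idea behind the long strategies in~\cite{ASS}, but we need a different construction to withstand almost twice the optimal team.

The proof of Theorem~\ref{thm:superlinear} is given in Appendix~\ref{app}. All other proofs are in the main text.

\section{Model}

Graphs are finite, simple and undirected, and we write $G=(V,E)$ and $n=|V|$. For $X\subseteq V$, let $N(X)$ be the set of nodes outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We set $[h]=\{1,\dots,h\}$.

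An \emph{$m$-strategy} of length $T$ is a sequence $(F_1,\dots,F_T)$ of \emph{firefighter sets} $F_t\subseteq V$ with $|F_t|\le m$. The nodes that still burn right after the firefighters have acted are given by
\[
R_0=V,\qquad R_t=N[R_{t-1}]\setminus F_t .
\]
(In~\cite{ASS}, the set $R_t$ is called $\tilde B_t$.) The strategy is \emph{winning} if $R_T=\emptyset$. We write $T_m(G)$ for the length of a shortest winning $m$-strategy, which is non-increasing in $m$. Restricting a strategy shows that $\ffn(G[D])\le\ffn(G)$ for all $D\subseteq V$. For every $J\subseteq V$, the definition of $R_{t+1}$ gives
\begin{equation}\label{eq:count}
|R_{t+1}\cap J|\ \ge\ |R_t\cap J|+|N(R_t)\cap J|-|F_{t+1}\cap J| .
\end{equation}

A \emph{fire walk} is a sequence $(w_0,\dots,w_T)$ in which consecutive nodes are equal or adjacent and $w_t\notin F_t$ for all $t\ge1$. A strategy \emph{takes $X$ to $Y$} if every fire walk that starts in $X$ ends in $Y$. It is winning exactly if it takes $V$ to $\emptyset$. To \emph{guard} a set means to add it to every firefighter set. While $N(X)$ is guarded, no fire walk can leave $X$.

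\section{Short Strategies}\label{sec:short}

Fix a winning $k$-strategy $(F_1,\dots,F_T)$ for $G$, of any length, and assume $n\ge2$. We first cut it into short blocks at times when the fire has few neighbours. We then rearrange the progress made in these blocks into a monotone order. Finally, we show how to carry out each step of this order.

Call a time $t$ \emph{calm} if $|N(R_t)|\le k$. The times $0$ and $T$ are calm.

\begin{lemma}[Calm Times are Frequent]\label{lem:calm}
If $s<t$ are consecutive calm times, then $t-s\le n-1$.
\end{lemma}
\begin{proof}
For $s<u<t$ we have $|N(R_u)|\ge k+1\ge2$. Hence $1\le|R_u|\le n-2$, and~\eqref{eq:count} with $J=V$ gives $|R_{u+1}|>|R_u|$. So there are at most $n-2$ such times $u$.
\end{proof}

Let $\D$ be a family of node sets that is closed under taking subsets. A \emph{$(w,\D)$-sequence} is a sequence $V=Z_0,Z_1,\dots,Z_p=\emptyset$ with $|N(Z_i)|\le w$ and $Z_{i-1}\setminus Z_i\in\D$ for all $i\in[p]$.

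\begin{lemma}[Uncrossing]\label{lem:uncross}
If a $(w,\D)$-sequence exists, then there is one with $Z_0\supsetneq Z_1\supsetneq\dots\supsetneq Z_p$.
\end{lemma}
\begin{proof}
The function $b(Z)=|N(Z)|=|N[Z]|-|Z|$ is submodular, that is, $b(X\cup Y)+b(X\cap Y)\le b(X)+b(Y)$. Choose a $(w,\D)$-sequence that minimizes $\sum_i b(Z_i)$ and, subject to this, $\sum_i|Z_i|$. We claim that $Z_j\subseteq Z_{j-1}$ for all $j$. This is clear for $j\in\{1,p\}$, so let $1<j<p$, and put $X=Z_{j-1}$ and $Y=Z_j$.

Replacing $X$ by $X\cup Y$ enlarges none of the differences $Z_{i-1}\setminus Z_i$. By minimality, $b(X\cup Y)\ge b(X)$, and so $b(X\cap Y)\le b(Y)$. Replacing $Y$ by $X\cap Y$ does not enlarge any difference either. It therefore gives a $(w,\D)$-sequence whose first sum is no larger, and minimality forces $X\cap Y=Y$. This proves the claim. It remains to delete repeated sets.
\end{proof}

After uncrossing, the fire is no longer in the state for which a block of the original strategy was designed. The obvious remedy is to seal off the part that is to be extinguished.

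\begin{lemma}[Isolating a Piece]\label{lem:isolate}
Let $Y\subsetneq X$. A winning strategy for $G[X\setminus Y]$, played while guarding $N(X)\cup N(Y)$, takes $X$ to $Y$.
\end{lemma}
\begin{proof}
A fire walk that starts in $X$ stays in $X$. It cannot remain in $X\setminus Y$ throughout, so it visits $Y$, and then it stays in $Y$.
\end{proof}

This costs $2k$ guards. We can manage with $\frac32k$ by choosing the better of two directions of time.

\begin{lemma}[Forwards or Backwards]\label{lem:step}
Let $s<t$ be calm times. Let $Y\subseteq X$ satisfy $|N(X)|,|N(Y)|\le k$ and $X\setminus Y\subseteq R_s\setminus R_t$. Then there is a $\lfloor5k/2\rfloor$-strategy of length at most $t-s+1$ that takes $X$ to $Y$.
\end{lemma}
\begin{proof}
Put $D=X\setminus Y$, $S=N(R_s)$ and $\tau=t-s$. Note that $D\cap S=\emptyset$, since $D\subseteq R_s$. We use two facts about sequences in which consecutive nodes are equal or adjacent.
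\begin{enumerate}
\item[(a)] If such a sequence avoids $S$ and meets $R_s$, then it lies entirely in $R_s$.
\item[(b)] If such a sequence $(u_{s+1},\dots,u_t)$ satisfies $u_{s+1}\in R_s$ and $u_j\notin F_j$ for all $j$, then $u_t\in R_t$.
\end{enumerate}
Since $|S|\le k$, one of the following two cases applies.

\emph{Case 1: $|S\cap Y|\le\lfloor k/2\rfloor$.} Play $F_{s+1},\dots,F_t$ while guarding $N(X)\cup(S\cap Y)$. A fire walk $(w_0,\dots,w_\tau)$ with $w_0\in X$ stays in $X=D\cup Y$, so $w_1,\dots,w_\tau$ avoid $S$. Suppose that $w_\tau\in D$. Then $w_1\in R_s$ by (a), and $w_\tau\in R_t$ by (b). This contradicts $D\cap R_t=\emptyset$. Hence $w_\tau\in Y$.

\emph{Case 2: $|S\setminus Y|\le\lfloor k/2\rfloor$.} Play one round with the set $N(X)\cup N(R_t)$, which has at most $2k$ nodes. Then play $F_t,F_{t-1},\dots,F_{s+1}$, in this reversed order, while guarding $N(Y)\cup(S\setminus Y)$.

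Suppose that a fire walk $(w_0,\dots,w_{\tau+1})$ starts in $X$ and ends outside $Y$. Since $N(Y)$ is guarded from the second round on, none of $w_1,\dots,w_{\tau+1}$ lies in $Y$. The first round ensures $w_1\in X\setminus N(R_t)$. Thus $w_1\in D$ and $w_1\notin N[R_t]$, which gives $w_2\notin R_t$. Moreover, $w_1,\dots,w_{\tau+1}$ avoid $S$, so they all lie in $R_s$ by (a). Now (b), applied to the reversed sequence $(w_{\tau+1},\dots,w_2)$, gives $w_2\in R_t$. This is a contradiction.

In both cases, each round uses at most $2k+\lfloor k/2\rfloor$ firefighters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
We use induction on $r$, for all graphs at once. The case $n=1$ is trivial. For $n\ge2$, fix a winning $k$-strategy. Let $\D$ consist of all subsets of the sets $R_s\setminus R_t$, where $s<t$ are consecutive calm times. The sets $R_t$ at the calm times form a $(k,\D)$-sequence. By Lemma~\ref{lem:uncross}, there is a strictly decreasing $(k,\D)$-sequence $Z_0,\dots,Z_p$. The nonempty sets $D_i=Z_{i-1}\setminus Z_i$ partition $V$. It therefore suffices to take $Z_{i-1}$ to $Z_i$ in at most $|D_i|\,n^{1/r}$ rounds for each $i$.

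If $|D_i|\ge n^{1-1/r}$, then Lemmata~\ref{lem:calm} and~\ref{lem:step} achieve this with $\lfloor5k/2\rfloor$ firefighters in at most $n\le|D_i|\,n^{1/r}$ rounds. For $r=1$, this is the only case.

Otherwise $r\ge2$. By induction, $\lfloor(2r-\frac32)k\rfloor$ firefighters extinguish $G[D_i]$ in at most $|D_i|\cdot|D_i|^{1/(r-1)}\le|D_i|\,n^{1/r}$ rounds. Lemma~\ref{lem:isolate} then takes $Z_{i-1}$ to $Z_i$ with at most $2k$ additional firefighters.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:np}]
A winning $\lfloor5m/2\rfloor$-strategy of length at most $n^2$ can be verified in polynomial time. It exists if $\ffn(G)\le m$, and it does not exist if $\ffn(G)>5m/2$. With an \texttt{NP} oracle, we can find the least $m'$ with $T_{m'}(G)\le n^2$, together with a corresponding strategy. By Theorem~\ref{thm:short}, $m'\le\frac52\ffn(G)$.
\end{proof}

\noindent The natural integer program for $\ffn(G)$ has variables for each node and each of up to $2^n$ rounds, a difficulty pointed out in~\cite{ASS}. Restricting it to $n^2$ rounds leaves $\mathcal O(n^3)$ variables and changes the optimum by a factor of at most $\frac52$.

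\section{Basic Properties of Tubes}\label{sec:tubes}

Both lower bounds are built from one gadget. In this section, we fix positive integers $W$ and $K$ and a winning $K$-strategy $(F_1,\dots,F_T)$ for a graph $G$.

\begin{definition}[Tubes and Sweeps]
A \emph{tube} $J$ is an induced subgraph with more than $K+W$ nodes, numbered $1,\dots,|J|$, in which two distinct nodes are adjacent exactly if their numbers differ by at most $W$. Its \emph{height} is $\ell(J)=|J|-K-W$, and we write $x_J(t)=|R_t\cap J|$. A \emph{sweep} of $J$ is a time interval $[a,b]$ with $a<b$ such that
\[
x_J(a)\ge\ell(J),\qquad x_J(b)=0,\qquad 0<x_J(t)<\ell(J)\quad\text{for } a<t<b .
\]
\end{definition}

If $x_J(s)\ge\ell(J)$ and $x_J(t)=0$ with $s<t$, then $[s,t]$ contains a sweep of $J$. In particular, every tube has a sweep. By~\eqref{eq:count}, $x_J$ decreases by at most $K$ per round.

On its own, a tube is extinguished by the \emph{window strategy}, which plays $\{y,\dots,y+W\}$ in round $y$ for $y=1,\dots,|J|-W$. Indeed, by induction, a fire walk inside $J$ satisfies $w_y>y+W$. This uses $W+1$ firefighters. The next lemma shows that during a sweep, $W$ firefighters are needed just to keep the fire from growing.

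\begin{lemma}[Growth]\label{lem:growth}
If $[a,b]$ is a sweep of $J$ and $a\le t<b$, then $x_J(t+1)\ge x_J(t)+W-|F_{t+1}\cap J|$.
\end{lemma}
\begin{proof}
We have $0<x_J(t)\le|J|-W$. For $t=a$, the upper bound follows from $x_J(a)\le x_J(a+1)+K<\ell(J)+K$. By~\eqref{eq:count}, it suffices to show $|N(R_t)\cap J|\ge W$. This is clear if $J\subseteq N[R_t]$. Otherwise, take $y\in J\setminus N[R_t]$ and a node $z\in R_t\cap J$ that minimizes $|y-z|$. Then $|y-z|>W$, and the $W$ nodes that follow $z$ in the direction of $y$ lie in $N(R_t)$.
\end{proof}

The \emph{drop} of $J$ on a time interval $[s,t]$ is $x_J(s)-x_J(t)$. A large drop forces the firefighters to extinguish the tubes attached to some node of $J$.

\begin{lemma}[Large Drops]\label{lem:drop}
Let $d$ be a positive integer, and let the drop of $J$ on $[s,t]$ be at least $4Kd$. Then there is a multiple $v$ of $d$ in $J$ such that every tube whose nodes are all adjacent to $v$ has a sweep within $[s,t]$.
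\end{lemma}
\begin{proof}
Let $s'$ be the last time in $[s,t]$ with $x_J(s')\ge x_J(s)$. Let $t'+1$ be the first time after $s'$ with $x_J(t'+1)\le x_J(t)$. Then $s'\le t'<t$ and $x_J(t')\le x_J(t)+K$.

For both $u=s'$ and $u=t'$ we have $x_J(u+1)<x_J(u)$, so~\eqref{eq:count} gives $|N(R_u)\cap J|\le K-1$. Between any two maximal intervals of $R_u\cap J$ lies a node of $N(R_u)$. Hence $R_u\cap J$ is a union of at most $K$ intervals.

The number of multiples of $d$ in an interval of $q$ integers differs from $q/d$ by less than one. So $R_{s'}\cap J$ contains at least $x_J(s)/d-K$ multiples of $d$, while $N[R_{t'}]\cap J$ contains at most $(x_J(t)+K)/d+2K-1$. The first number exceeds the second by at least $K-K/d+1\ge1$. Thus some multiple $v$ of $d$ lies in $R_{s'}\setminus N[R_{t'}]$. In particular, $s'<t'$.

Let $J'$ be a tube whose nodes are all adjacent to $v$. Then $x_{J'}(s'+1)\ge|J'|-K\ge\ell(J')$ and $x_{J'}(t')=0$. Hence $[s'+1,t']$ contains a sweep of $J'$.
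\end{proof}

\section{Graphs without Short Strategies}\label{sec:long}

We attach many side tubes of different lengths to one main tube. A team of $2W$ firefighters cannot make progress on a side tube and hold the fire in the main tube at the same time. Each long side tube therefore costs a stretch of the main tube. Regaining that stretch means extinguishing many shorter side tubes again, and so on recursively.

\begin{definition}[$G(W,h,Q)$]
Let $W,h,Q$ be positive integers. Put $K=2W$, $d_i=(22W^2)^i$ and $\ell_i=20Wd_{i-1}$. A \emph{tube of level $i$} is a tube of height $\ell_i$, so it has $\ell_i+3W$ nodes. The graph $G(W,h,Q)$ arises from a \emph{main tube} $M$ of level $h+1$ as follows. For each $i\in[h]$ and each multiple $v$ of $d_i$ in $M$, add $Q$ new tubes of level $i$ and join all their nodes to $v$. We say that these tubes are \emph{attached to} $v$.
\end{definition}

Tubes are chordal. Adding a universal node and gluing two graphs at a single node both preserve chordality, so $G(W,h,Q)$ is chordal. We have $|M|\le23Wd_h$. For each $i\in[h]$, the tubes of level $i$ have at most $(|M|/d_i)\cdot Q\cdot23Wd_{i-1}\le2Q|M|$ nodes in total. Hence
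\begin{equation}\label{eq:size}
Q\ \le\ n\ \le\ 69\,hWd_h\,Q .
\end{equation}

\begin{lemma}[Firefighter Number of $G(W,h,Q)$]\label{lem:ffn}
$W+1\le\ffn(G(W,h,Q))\le W+h+1$.
\end{lemma}
\begin{proof}
The lower bound holds because the graph contains a clique on $W+1$ nodes.

For $0\le v\le|M|$, let $U(v)$ consist of the nodes of $M$ greater than $v$ and all tubes attached to them. Then $U(0)=V$ and $U(|M|)=\emptyset$. Let the \emph{rank} of $v\in M$ be the largest $j\in\{0,\dots,h\}$ such that $d_j$ divides $v$. We show by induction on $j$ that, for each $v$ of rank $j$, some $(W+j+1)$-strategy takes $U(v-1)$ to $U(v)$. Concatenating these strategies proves the upper bound.

One round with the set $\{v-W,\dots,v\}\cap M$ takes $U(v-1)$ to $U(v-1)\setminus\{v\}$. If $j=0$, this is $U(v)$. Otherwise, let $J_1,\dots,J_q$ be the tubes attached to $v$, and put
\[
X_p=U(v)\cup J_{p+1}\cup\dots\cup J_q,\qquad C_p=\{v\}\cup J_1\cup\dots\cup J_p .
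\]
Then $X_0=U(v-1)\setminus\{v\}$ and $X_q=U(v)$. We take $X_{p-1}$ to $X_p$ in two phases, guarding $v$ throughout. Note that a fire walk can enter $C_p$ or leave $J_p$ only through $v$.

First, play the window strategy on $J_p$. This uses $W+2$ firefighters and at most $22Wd_{j-1}$ rounds, because $J_p$ has level at most $j$. No fire walk starts in $J_p$. A fire walk from $X_p$ moves by at most $W$ positions per round along $M$, so it reaches no node of $M$ smaller than $v+1-22W^2d_{j-1}=v+1-d_j$. Hence this phase takes $X_{p-1}$ to $U(v-d_j)\setminus C_p$.

Second, play the strategies for the nodes $v-d_j+1,\dots,v-1$ in this order. These nodes have rank at most $j-1$, so $W+j+1$ firefighters suffice, including the guard. This phase takes $U(v-d_j)\setminus C_p$ to $U(v-1)\setminus C_p=X_p$.
\end{proof}

\begin{lemma}[Lower Bound on the Length]\label{lem:length}
$T_{2W}(G(W,h,Q))\ge Q^h$.
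\end{lemma}
\begin{proof}
Fix a winning $2W$-strategy and a sweep $I$ of $M$. For $i\in[h]$, let $c_i$ be the number of pairs consisting of a tube of level $i$ and a sweep of it contained in $I$. We say that two time intervals \emph{overlap} if they share more than one time. Since $K=2W$, Lemma~\ref{lem:growth} has the following consequence.
\begin{equation}\label{eq:two}
\text{While two disjoint tubes $J$ and $J'$ are both in a sweep, $x_J+x_{J'}$ does not decrease.}
\end{equation}

\emph{Step 1: Sweeps of tubes of the same level do not overlap.} For two distinct sweeps of the same tube, this is immediate from the definition. Suppose that sweeps of distinct tubes $J,J'$ of level $i$ intersect in $[s,t]$ with $s<t$. At time $s$, one sweep begins and the other has not ended, so $x_J(s)+x_{J'}(s)>\ell_i$. At time $t$, one sweep ends and the other is past its beginning, so $x_J(t)+x_{J'}(t)<\ell_i$. This contradicts~\eqref{eq:two}.

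\emph{Step 2: We have $c_h\ge Q$.} The drop of $M$ on $I$ is at least $\ell_{h+1}\ge4Kd_h$, so this follows from Lemma~\ref{lem:drop}.

\emph{Step 3: We have $c_{i-1}\ge Qc_i$ for $2\le i\le h$.} By Step 1, the $c_i$ sweeps of level $i$ divide the rest of $I$ into $c_i+1$ \emph{gaps}, some of which may be single times. During each of these sweeps, $x_M$ increases by at least $\ell_i$, by~\eqref{eq:two}. The drops of $M$ on the gaps therefore sum to at least
\[
\ell_{h+1}+c_i\ell_i\ \ge\ (c_i+1)\,\ell_i .
\]
Consider a gap on which $M$ has drop $\delta$. As long as possible, cut off the shortest initial interval with drop at least $4Kd_{i-1}=8Wd_{i-1}$. Each such interval has drop at most $8Wd_{i-1}+2W\le\ell_i/2$, and the remainder has drop less than $\ell_i/2$. So we cut off more than $2\delta/\ell_i-1$ intervals. Summing over all gaps, we obtain more than $c_i+1$ intervals, no two of which overlap. By Lemma~\ref{lem:drop}, each of them contains sweeps of $Q$ tubes of level $i-1$. This proves Step 3.

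It follows that $c_1\ge Q^h$. The sweeps of level $1$ do not overlap and each takes at least one round, so the strategy has length at least $Q^h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Let $\alpha\in[1,2)$. For growing $h$, consider $G=G(W,h,Q)$ with
\[
W=\left\lceil\frac{2(h+1)}{2-\alpha}\right\rceil,\qquad Q=69\,hWd_h .
\]
By Lemma~\ref{lem:ffn}, $\alpha\ffn(G)\le\alpha W+2(h+1)\le2W$. By~\eqref{eq:size}, $Q\le n\le Q^2$. Thus $\log n=\Theta(h\log h)$, that is, $h=\Theta(\log n/\log\log n)$. By Lemma~\ref{lem:length}, $\lfloor\alpha\ffn(G)\rfloor$ firefighters need at least $Q^h\ge n^{h/2}$ rounds.

For the second statement, fix $h$ and $W=2h+2$, and let $Q$ grow. Then $n=\Theta(Q)$ by~\eqref{eq:size}, and $\ffn(G)\le2\ffn(G)-2h-2\le2W$ by Lemma~\ref{lem:ffn}. Lemma~\ref{lem:length} gives the bound $\Omega(n^h)$.
\end{proof}

The proof of Theorem~\ref{thm:superlinear} uses the same tools. We nest tubes $r+1$ levels deep, so that fewer than $(r+1)W$ firefighters must lose ground in an outer tube whenever they sweep an innermost one. Many pendant leaves make each such loss expensive. Appendix~\ref{app} contains the details.

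\section{Implications for the Hunter and Rabbit Game}\label{sec:hunt}

A hunter strategy $(F_1,\dots,F_T)$ is \emph{winning} if there is no walk $(w_1,\dots,w_T)$, with consecutive nodes adjacent, such that $w_t\notin F_t$ for all $t$. Inequality~\eqref{eq:count} fails in this game, because the set of possible positions of the rabbit can shrink without any shot. We measure this set by matchings instead.

The \emph{one-sided game} is played on a bipartite graph with sides $A$ and $B$, and the rabbit must start in $A$.

\begin{lemma}[One-Sided Game]\label{lem:onesided}
Let $r\ge1$ be an integer. If $k$ hunters win the one-sided game on a bipartite graph $H$ with $n$ nodes, then $(8r+1)k$ hunters win it with a strategy of even length at most $3n^{1+1/r}$.
\end{lemma}
\begin{proof}
Fix a winning strategy for $k$ hunters and extend it by empty sets. The possible positions of the rabbit after round $t$ are given by $P_1=A\setminus F_1$ and $P_{t+1}=N(P_t)\setminus F_{t+1}$. For odd $t$, define the following.
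\begin{itemize}
\item $\mu_t$ is the largest size of a matching whose edges all have an end in $P_t$.
\item $E_t$ is the set of edges between $P_{t+2}\setminus P_t$ and $B\setminus N(P_t)$.
\item $\gamma_t$ is the largest size of a matching in $E_t$.
\end{itemize}
Take a matching that attains $\mu_t$. Each of its edges that avoids $F_{t+1}\cup F_{t+2}$ has an end in $P_{t+2}$. None of its edges shares a node with an edge of $E_t$. Hence
\[
\mu_{t+2}\ \ge\ \mu_t-2k+\gamma_t .
\]
Call an odd time $t$ \emph{calm} if $\gamma_t\le2k$. Since $0\le\mu_t\le n/2$, the first calm time is at most $n+1$, and consecutive calm times differ by at most $n+2$.

For calm $t$, K\H{o}nig's theorem gives a minimum vertex cover $C_t$ of $E_t$ with $|C_t|\le2k$. Put
\[
Z_t=(P_{t+1}\cup P_{t+2})\setminus C_t .
\]
No edge of $E_t$ meets $P_{t+1}$, so $P_{t+1}\subseteq Z_t$. Every neighbour of $P_{t+1}$ lies in $P_{t+2}\cup F_{t+2}$. Now let $y$ be a neighbour of some $x\in P_{t+2}\setminus C_t$. If $y\in N(P_t)$, then $y\in P_{t+1}\cup F_{t+1}$. Otherwise $xy\in E_t$, and so $y\in C_t$. This shows $N(Z_t)\subseteq C_t\cup F_{t+1}\cup F_{t+2}$, and therefore $|N(Z_t)|\le4k$.

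Let $\D$ be the family of sets $D$ such that $k$ hunters win the one-sided game on $H[D]$ with a strategy of even length at most $n+2$. It is closed under subsets. For consecutive calm times $s<t$, we have $Z_s\setminus Z_t\in\D$. Indeed, a walk that starts in $Z_s\cap A\subseteq P_{s+2}$ and survives $(F_{s+2},\dots,F_{t+1})$ ends in $P_{t+1}\subseteq Z_t$. In the same way, $(F_1,\dots,F_{t+1})$ shows $V(H)\setminus Z_t\in\D$ for the first calm time $t$. Since $Z_t=\emptyset$ for large $t$, a $(4k,\D)$-sequence exists. Let $Z'_0,\dots,Z'_p$ be a strictly decreasing one, as given by Lemma~\ref{lem:uncross}, and put $D_i=Z'_{i-1}\setminus Z'_i$.

For $i=1,\dots,p$, play a winning strategy of even length for $H[D_i]$ while guarding $N(Z'_{i-1})\cup N(Z'_i)$, which has at most $8k$ nodes. The rabbit is in $A$ in the first round of every phase. As in Lemma~\ref{lem:isolate}, a rabbit that survives phase $i$ is therefore in $Z'_i$, so the combined strategy is winning.

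If $|D_i|\ge n^{1-1/r}$, we use $k$ hunters on $H[D_i]$ for at most $n+2\le3|D_i|\,n^{1/r}$ rounds. Otherwise $r\ge2$, and by induction on $r$ we use $(8r-7)k$ hunters for at most $3|D_i|^{1+1/(r-1)}\le3|D_i|\,n^{1/r}$ rounds. Summing over $i$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hunt}]
Let $H$ be the bipartite double cover of $G$. It has the node set $V\times\{0,1\}$, and $(u,0)$ is adjacent to $(v,1)$ whenever $uv\in E$. Walks in $G$ correspond bijectively to walks in $H$ that start in $V\times\{0\}$. So the game on $G$ is the one-sided game on $H$, and Lemma~\ref{lem:onesided} gives the bound $3(2n)^{1+1/r}\le12n^{1+1/r}$. Membership in \texttt{NP} follows as in Corollary~\ref{cor:np}.

For the lower bound, let $G=G(W,h,Q)$ be as in the first part of the proof of Theorem~\ref{thm:long}. Let $G'$ arise from $G$ by replacing each edge with $n+1$ internally disjoint paths of length two. Then $G'$ is bipartite, has between $n$ and $n^3$ nodes, and satisfies $\hn(G')=\ffn(G)$ by~\cite[Section~7]{ASS}. In particular, $\alpha\hn(G')\le2W$.

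Let $(F_1,\dots,F_T)$ be a winning strategy for $2W\le n$ hunters on $G'$. We claim that $(F_1\cap V,F_3\cap V,\dots)$ is a winning $2W$-strategy for $G$. Suppose that it has a fire walk $(w_0,w_1,\dots)$. Two equal or adjacent nodes of $G$ have at least $n+1$ common neighbours in $G'$. So after each $w_j$ with $1\le j\le T/2$, we can insert a node outside $F_{2j}$ that is adjacent to $w_j$ and, if it exists, to $w_{j+1}$. Dropping $w_0$ yields a surviving walk of the rabbit, a contradiction. Hence $T\ge T_{2W}(G)\ge n^{\Omega(\log n/\log\log n)}$, which is also of the required form in terms of the order of $G'$.
\end{proof}

\section{Open Problems}

The least factor that guarantees strategies of polynomial length lies between $2$ and $\frac52$ for firefighters, and between $2$ and $9$ for hunters. We suspect that $(2+\varepsilon)\ffn(G)$ firefighters always win in polynomial time, with an exponent that may depend on $\varepsilon$.

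The lower bound in Theorem~\ref{thm:long} is only quasi-polynomial. Can $(2-\varepsilon)\ffn(G)$ firefighters need exponentially many rounds? A related task is to find the factor $\alpha$ at which $\alpha$-\textsc{FireFighting} ceases to be \texttt{PSPACE-hard}.

Finally, for large $\alpha$ the worst-case exponent lies between $1+\Omega(1/\alpha^2)$ and $1+\mathcal O(1/\alpha)$. It would be interesting to know its true order.

\appendix
\section{Appendix: Proof of Theorem~\ref{thm:superlinear}}\label{app}

Let $r=\lfloor\alpha\rfloor$. Since $\alpha<r+1$, we can fix $W$ such that
\[
K:=(r+1)W-1\ \ge\ \alpha\,(W+r+2).
\]
Put $\ell=r(K+1)$, and let $Q$ be a growing integer. All implied constants depend only on $\alpha$.

\paragraph{Construction.} We define graphs $\Gamma_0,\dots,\Gamma_r$. Each $\Gamma_j$ comes with a main tube $M_j$ and a winning $(W+j+2)$-strategy, whose length we call $\tau_j$. The graph $\Gamma_0=M_0$ is a tube of height $\ell$, together with the window strategy.

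For $j\ge1$, put $d_j=W\tau_{j-1}$, and let $M_j$ be a tube of height $4Kd_j$. Give each node of $M_j$ exactly $Q$ pendant leaves. For each multiple $v$ of $d_j$ in $M_j$, add $Q^j$ copies of $\Gamma_{j-1}$ and join $v$ to all nodes of their main tubes. This is $\Gamma_j$.

The strategy for $\Gamma_j$ follows the proof of Lemma~\ref{lem:ffn}. Let $U(v)$ consist of the nodes of $M_j$ greater than $v$, together with their leaves and copies. To \emph{pass} a node $v$, guard $\{v-W,\dots,v\}\cap M_j$ for $Q$ rounds and extinguish a different leaf of $v$ in each round. This uses $W+2$ firefighters and takes $U(v-1)$ to the union of $U(v)$ and the copies attached to $v$.

We pass the nodes of $M_j$ in increasing order. After passing a multiple $v$ of $d_j$, we treat its copies one by one while guarding $v$:
\begin{enumerate}
\item Play the strategy for $\Gamma_{j-1}$ on the copy. Meanwhile, the fire in $M_j$ moves back by at most $W\tau_{j-1}=d_j$ positions, so it stays within $U(v-d_j)$.
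\item Pass the nodes $v-d_j+1,\dots,v-1$ again. They carry no copies.
\end{enumerate}
The guard at $v$ protects the leaves of $v$ and all copies treated so far. Thus the whole procedure takes $U(v-1)$ to $U(v)$, and it uses at most $\max\{W+j+2,\,W+3\}=W+j+2$ firefighters.

The tube $M_j$ has $\mathcal O(\tau_{j-1})$ nodes and contains $\mathcal O(1)$ multiples of $d_j$. Hence
\[
\tau_j=\mathcal O(Q^{j+1}\tau_{j-1}),\qquad |\Gamma_j|=\mathcal O\big(Q\tau_{j-1}+Q^j|\Gamma_{j-1}|\big).
\]
By induction, $\tau_j=\mathcal O(Q^{j(j+3)/2})$ and $|\Gamma_j|=\mathcal O(Q^{j(j+1)/2})$. So $G=\Gamma_r$ satisfies $\alpha\ffn(G)\le K$ and has $n=\Theta(P)$ nodes, where $P=Q^{r(r+1)/2}$. It remains to show that every winning $K$-strategy for $G$ has length $T=\Omega(QP)$.

\paragraph{Nested sweeps.} Fix such a strategy. The tube $M_r$ has a sweep. By Lemma~\ref{lem:drop}, every sweep of a copy of $M_j$ with $j\ge1$ contains sweeps of the main tubes of $Q^j$ copies of $\Gamma_{j-1}$ attached to it. Iterating, we find $P$ distinct copies $J$ of $\Gamma_0$ with the following property: $J$ has a sweep $[a,b]$ that lies within sweeps of the main tubes $J_1,\dots,J_r$ of the $r$ copies of $\Gamma_1,\dots,\Gamma_r$ containing $J$.

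Consider one such $J$, and put $b'=\min\{b,a+\ell\}$. By Lemma~\ref{lem:growth}, the sum $x_J+\sum_i x_{J_i}$ increases by at least $(r+1)W-K=1$ in each round between $a$ and $b'$. If $b'=b$, then $x_J$ has dropped by at least $\ell$ at time $b'$. Otherwise, $\ell$ rounds have passed and $x_J(b')<x_J(a)$. In both cases, $\sum_i x_{J_i}$ has increased by at least $\ell=r(K+1)$. So for some $i$,
\begin{equation}\label{eq:rise}
x_{J_i}(b')\ \ge\ x_{J_i}(a)+K+1 .
\end{equation}

\paragraph{Counting ignitions.} Call a node $v$ of a copy of $M_1,\dots,M_r$ \emph{hot} at time $t$ if $v$ or one of its leaves lies in $R_t$. An \emph{ignition} is a pair $(v,t)$ such that $v$ is hot at time $t$ but not at time $t-1$.

We have $a\ge1$, because $x_J(1)\ge|J|-K\ge\ell>x_J(a+1)$. A node that is hot at time $a-1$ lies in $N[R_{a-1}]\subseteq R_a\cup F_a$. So at most $x_{J_i}(a)+K$ nodes of $J_i$ are hot at time $a-1$. By~\eqref{eq:rise}, more nodes of $J_i$ are hot at time $b'$. Hence there is an ignition at some time in $[a,a+\ell]$.

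Since $x_J(a+1)<x_J(a)$, the set $F_{a+1}$ meets $J$. Thus at most $K$ of the $P$ sweeps start at any given time, and there are at least $P/(K(\ell+1))$ ignitions.

For an ignition $(v,t)$ we have $v\in R_t$, because $v$ is the only neighbour of its leaves. Let $t'>t$ be the first later time at which $v$ is not hot. Each of the $Q$ leaves of $v$ lies in $N[R_t]$ but not in $R_{t'}$, so it lies in one of $F_{t+1},\dots,F_{t'}$. For different ignitions of the same node, these ranges of rounds are disjoint. Therefore
\[
KT\ \ge\ \sum_{t=1}^T|F_t|\ \ge\ \frac{QP}{K(\ell+1)} .
\]
Since $Q=P^{2/(r(r+1))}$ and $n=\Theta(P)$, we obtain $T=\Omega\big(n^{1+2/(r(r+1))}\big)$. \qed

\end{document}
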